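# FINITE EXTENSIONS OF THE CURIE–WEISS ISING MODEL: A SHORT PROOF OF THE LIGGETT–STEIF–TÓTH THRESHOLD

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Liggett, Steif and Tóth which determines, asymptotically, how far the antiferromagnetic Curie–Weiss Ising model can be extended as an exchangeable sequence. The proof compares the correlations of the model with those of sampling without replacement. After scaling, the former are given in the limit by a count of perfect matchings and the latter by Hermite polynomials. The theorem then reduces to the fact that a nonzero, nonnegative polynomial has positive Gaussian expectation. We also obtain an explicit extension which is valid throughout the subcritical range.

**1. Introduction.** A probability measure on $\{0,1\}^n$ is *exchangeable* if permuting the coordinates does not change it. For $l>n$, it is *$l$-extendible* if it is the law of the first $n$ coordinates under some exchangeable probability measure on $\{0,1\}^l$. Let $|\eta|$ be the number of 1's in a configuration $\eta$, and let $U_{l,j}$ be the uniform distribution on $\{\eta\in\{0,1\}^l:|\eta|=j\}$. The exchangeable measures on $\{0,1\}^l$ are the mixtures of the $U_{l,j}$, so $l$-extendibility means membership in a certain polytope. This point of view goes back to de Finetti [3]; see also [4], and see [6] for general state spaces.

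The Curie–Weiss Ising model with parameters $a,b>0$ gives $\eta\in\{0,1\}^n$ probability proportional to

$$a^{|\eta|}\,b^{|\eta|(n-|\eta|)}.$$

It is ferromagnetic if $b\le1$ and antiferromagnetic if $b>1$. Liggett, Steif and Tóth [7] studied extensions in both cases. In the ferromagnetic case, and for quadratic Hamiltonians in general, they construct infinite extensions from the identity $e^{\|x_1+\cdots+x_n\|^2/2}=E\prod_i e^{Z\cdot x_i}$, where $Z$ is a standard normal vector. This exhibits the model at once as a mixture of product measures. The difficult result of [7], and the subject of this paper, is the sharp threshold in the antiferromagnetic case.

Throughout, $n\ge2$, $a>0$ and $c\in\mathbb R$ are fixed, and

$$\rho=\frac a{1+a},\qquad \theta=2c\rho(1-\rho).$$

For $l>\max\{n,|c|\}$, let $\mu_l$ be the model on $\{0,1\}^n$ with parameters $a$ and $b=1+c/l$.

THEOREM 1.1 ([7], Theorem 1.15).

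(a) *If $\theta<1$, then $\mu_l$ is $l$-extendible for all but finitely many $l$.*

(b) *If $\theta>1$, then $\mu_l$ is $l$-extendible for only finitely many $l$.*

*Remarks.* (i) The only earlier proof we know of is the original one. It passes to a moment problem on $\{0,\ldots,l\}$, classifies the extreme nonnegative polynomials on that set, and uses Jacobi's formula for quadratic forms to obtain a criterion involving two families of Hankel-type determinants. The criterion is then verified by an asymptotic analysis of multiple sums containing Stirling numbers. The details are given for even $n$, with odd $n$ requiring a parallel argument. (For later work on discrete moment problems, see [5].)

(ii) Two changes remove these steps. First, we work with centered correlations of distinct spins in place of moments of $|\eta|$. The cancellations that are computed in [7] then come from the fact that an independent factor of mean zero kills an expectation. Second, we let $l\to\infty$ in a normalized separating functional. Its limit is a polynomial which is nonnegative on the whole line, so nothing has to be known about its zeros. The parity of $n$ plays no role, and no result of [7] is used.

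(iii) The individual ingredients are classical. Convex duality is also the starting point in [7], and the Gaussian limit of variance $1-\theta$ appears there in (4.20). The correlations we use are those of Bahadur [1], and Lemma 2.1 is the leading term of the usual high temperature expansion. Lemma 2.2 is the convergence of Krawtchouk polynomials to Hermite polynomials ([9], Section 2.82), which we reprove. Duality has been combined with such polynomials in the study of $k$-wise independent bits; see [2] and [8].

The same computations also produce an extension explicitly. Define the Hermite polynomials $H_k$ by

$$e^{tx-t^2/2}=\sum_{k\ge0}H_k(x)\frac{t^k}{k!},\tag{1.1}$$

and write $\Delta f(x)=f(x+1)-f(x)$.

PROPOSITION 1.2. *Suppose that $\theta<1$. Let $z_0<\cdots<z_n$ be the zeros of $H_{n+1}$, and put*

$$j_r=\Big\lfloor \rho l+z_r\sqrt{(1-\theta)\rho(1-\rho)l}\Big\rfloor,\qquad L_r(x)=\prod_{s\ne r}\frac{x-j_s}{j_r-j_s},\qquad 0\le r\le n.$$

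*For all large $l$, the numbers*

$$q_r=\sum_{k=0}^n\binom lk\,(\Delta^kL_r)(0)\;\mu_l(\eta_1=\cdots=\eta_k=1)$$

*are positive, and $\sum_{r=0}^n q_rU_{l,j_r}$ is an exchangeable probability measure extending $\mu_l$.*

REMARK. A different formula for an extension is given in Proposition 1.17 of [7]. Theorem 1.21 there shows that it is nonnegative for large $l$ when the external field is strong enough. Proposition 1.2 covers the whole range of Theorem 1.1(a).

Section 2 contains the complete proof of Theorem 1.1. Proposition 1.2, which is not needed for that proof, is established in Section 3.

**2. Scaled correlations and finite extendibility.** Put

$$\sigma=\sqrt{\rho(1-\rho)},\qquad \xi_i=\frac{\eta_i-\rho}{\sigma},\qquad \kappa=\frac{1-2\rho}{\sigma}.$$

The two possible values of $\xi_i$ have product $-1$ and sum $\kappa$, so $\xi_i^2=1+\kappa\xi_i$. For an exchangeable probability measure $\nu$ on $\{0,1\}^n$ or $\{0,1\}^l$, define

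$$M_k(\nu)=l^{k/2}E_\nu[\xi_1\cdots\xi_k],\qquad M(\nu)=(M_0(\nu),\ldots,M_n(\nu)),$$

where $M_0(\nu)=1$. The products $\prod_{i\in A}\xi_i$ with $A\subset\{1,\ldots,n\}$ span all functions on $\{0,1\}^n$. Hence an exchangeable $\nu$ on $\{0,1\}^l$ extends $\mu_l$ if and only if $M(\nu)=M(\mu_l)$.

We compute the limit of $M$ first for the model and then for the measures $U_{l,j}$. Let $m_k=0$ for odd $k$ and $m_k=1\cdot3\cdots(k-1)\,(-\theta)^{k/2}$ for even $k$, with $m_0=1$. Equivalently,

$$\sum_{k\ge0}m_k\frac{t^k}{k!}=e^{-\theta t^2/2}.\tag{2.1}$$

LEMMA 2.1. *For $0\le k\le n$, we have $M_k(\mu_l)\to m_k$ as $l\to\infty$.*

PROOF. Let $E$ denote expectation for the product measure of density $\rho$ on $\{0,1\}^n$, and let $D_{ij}$ be the indicator of $\{\eta_i\ne\eta_j\}$. The product measure is proportional to $a^{|\eta|}$, and $\sum_{i<j}D_{ij}=|\eta|(n-|\eta|)$. So $\mu_l$ has density $F/EF$ with respect to it, where

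$$F=\prod_{i<j}\Big(1+\frac clD_{ij}\Big)=\sum_\Gamma\Big(\frac cl\Big)^{|\Gamma|}\prod_{\{i,j\}\in\Gamma}D_{ij}.$$

The sum is over the finitely many graphs $\Gamma$ on $\{1,\ldots,n\}$, and $|\Gamma|$ is the number of edges. In particular, $EF\to1$.

Consider the contribution of $\Gamma$ to $l^{k/2}E[\xi_1\cdots\xi_kF]$. If some vertex $i\le k$ is isolated, the contribution is zero, since $\xi_i$ has mean zero and is independent of the other factors. Otherwise $|\Gamma|\ge k/2$, with equality exactly when $\Gamma$ is a perfect matching of $\{1,\ldots,k\}$. Graphs with $|\Gamma|>k/2$ contribute $o(1)$.

Since $\xi_i\xi_j=-1$ when $D_{ij}=1$, we have $cE[\xi_i\xi_jD_{ij}]=-2c\rho(1-\rho)=-\theta$. By independence, each perfect matching therefore contributes $(-\theta)^{k/2}$. There are $1\cdot3\cdots(k-1)$ of them if $k$ is even and none if $k$ is odd. □

Next let $\nu$ be any exchangeable probability measure on $\{0,1\}^l$, and put

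$$S=\frac{\xi_1+\cdots+\xi_l}{\sqrt l}=\frac{|\eta|-\rho l}{\sigma\sqrt l}.$$

Multiply $S$ by $\xi_1\cdots\xi_k$ and take expectations, using $\xi_i^2=1+\kappa\xi_i$ in the $k$ terms with $i\le k$. This gives, for $0\le k<n$,

$$l^{k/2}E_\nu[S\,\xi_1\cdots\xi_k]=\Big(1-\frac kl\Big)M_{k+1}(\nu)+\frac{k\kappa}{\sqrt l}M_k(\nu)+kM_{k-1}(\nu),\tag{2.2}$$

where the last term is absent if $k=0$.

LEMMA 2.2. *Fix $x\in\mathbb R$ and let $j(l)=\lfloor\rho l+x\sigma\sqrt l\rfloor$, which lies in $\{0,\ldots,l\}$ for large $l$. For $0\le k\le n$, we have $M_k(U_{l,j(l)})\to H_k(x)$ as $l\to\infty$.*

PROOF. Under $U_{l,j(l)}$, the variable $S$ is a constant $s_l$, and $s_l\to x$. The left side of (2.2) is then $s_lM_k$. On the other hand, $H_0=1$, and differentiating (1.1) in $t$ gives

$$xH_k(x)=H_{k+1}(x)+kH_{k-1}(x).\tag{2.3}$$

The lemma follows by induction on $k$, on comparing (2.2) with (2.3). □

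Note that (2.3) also shows that $H_k$ is monic of degree $k$.

PROOF OF THEOREM 1.1. We start with (b). If $\nu$ is an exchangeable extension of $\mu_l$ to $\{0,1\}^l$, then exchangeability and (2.2) with $k=1$ give

$$0\le E_\nu S^2=\sqrt l\,E_\nu[S\xi_1]=\Big(1-\frac1l\Big)M_2(\mu_l)+\frac\kappa{\sqrt l}M_1(\mu_l)+1.$$

By Lemma 2.1, the right side tends to $1-\theta<0$. So $\nu$ can exist for only finitely many $l$.

For (a), let $G$ be normal with mean $0$ and variance $1-\theta>0$. Then $Ee^{tG-t^2/2}=e^{-\theta t^2/2}$. The series (1.1) is dominated by $e^{|tx|+t^2/2}$, so it may be integrated term by term, and comparison with (2.1) yields

$$EH_k(G)=m_k.\tag{2.4}$$

Suppose that $\mu_l$ fails to be $l$-extendible for infinitely many $l$. For such an $l$, the vector $M(\mu_l)$ is not a nonnegative linear combination of $M(U_{l,0}),\ldots,M(U_{l,l})$. Indeed, the coordinate $M_0$ would force the coefficients to sum to $1$, and the corresponding mixture would be an extension. A finitely generated convex cone is closed, so the separating hyperplane theorem (Farkas' lemma) provides a unit vector $u^{(l)}\in\mathbb R^{n+1}$ with

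$$u^{(l)}\cdot M(U_{l,j})\ge0\quad\text{for }0\le j\le l,\qquad\qquad u^{(l)}\cdot M(\mu_l)<0.\tag{2.5}$$

Pass to a subsequence along which $u^{(l)}$ converges to a unit vector $u$, and let

$$P=\sum_{k=0}^nu_kH_k.$$

This polynomial is nonzero, because the $H_k$ have distinct degrees. By Lemma 2.2 and the first inequality in (2.5), $P(x)\ge0$ for every real $x$. Since $G$ has a density, it follows that $EP(G)>0$. But (2.4), Lemma 2.1 and the second inequality in (2.5) give

$$EP(G)=\sum_{k=0}^nu_km_k\le0,$$

which is a contradiction. □

**3. An explicit extension.** We now replace separation by Gauss–Hermite quadrature ([9], Theorems 3.3.1, 3.4.1 and 3.4.2). This states that $H_{n+1}$ has $n+1$ distinct real zeros $z_r$, and that there are weights $w_0,\ldots,w_n>0$ such that

$$EP(Z)=\sum_{r=0}^nw_rP(z_r)$$

whenever $Z$ is standard normal and $P$ is a polynomial of degree at most $2n+1$.

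PROOF OF PROPOSITION 1.2. For large $l$, the $j_r$ are distinct elements of $\{0,\ldots,l\}$. Put $x_r=z_r\sqrt{1-\theta}$ and $A=(H_k(x_r))_{0\le k,r\le n}$. Since $H_k$ is monic of degree $k$, $\det A$ is the Vandermonde determinant of the distinct points $x_r$, so $A$ is invertible. The quadrature formula and (2.4) give $Aw=(m_0,\ldots,m_n)$.

Let $A_l$ be the matrix with columns $M(U_{l,j_0}),\ldots,M(U_{l,j_n})$. Lemma 2.2 says that $A_l\to A$. Thus $A_l$ is invertible for large $l$, and by Lemma 2.1,

$$w^{(l)}:=A_l^{-1}M(\mu_l)\longrightarrow w.$$

The entries of $w^{(l)}$ are therefore positive for large $l$, and they sum to $1$ because $M_0=1$. The probability measure $\nu=\sum_rw^{(l)}_rU_{l,j_r}$ satisfies $M(\nu)=M(\mu_l)$, so it extends $\mu_l$.

It remains to identify the weights. By exchangeability,

$$E_\nu\binom{|\eta|}k=\binom lk\mu_l(\eta_1=\cdots=\eta_k=1),\qquad 0\le k\le n.$$

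Newton's formula $L_r(x)=\sum_{k=0}^n(\Delta^kL_r)(0)\binom xk$ now shows that $E_\nu L_r(|\eta|)=q_r$. Since $L_r(j_r)=1$ and $L_r(j_s)=0$ for $s\ne r$, this expectation is also $w_r^{(l)}$. □
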